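\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\Str}{\ensuremath{\mathbb S_{\rm trans}}}
\newcommand{\e}{{\rm e}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\noindent{\Large CHARGED WORMHOLES IN SCALAR-TENSOR GRAVITY.\\[5pt]
INSTABILITY FOR ALL CHARGES AND LOSS OF REGULARITY}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the spherically symmetric initial-value problem for charged wormholes containing a sphere on which the effective gravitational constant blows up. For every charge, generic localized perturbations grow exponentially, and the increment is bounded explicitly. If the charge is nonzero, no localized linear perturbation other than zero stays continuous on this sphere. In the full nonlinear theory, arbitrarily small smooth perturbations end the smooth evolution in an arbitrarily short time.
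\end{abstract}

\section{Introduction}

A static traversable wormhole needs a source that violates the null energy condition \cite{hv}. Scalar fields can do this with the normal sign of kinetic energy if they are nonminimally coupled to gravity. Whether the resulting wormholes survive a small disturbance has been answered in several incompatible ways.

Consider a scalar-tensor theory (STT) with a massless scalar and a Maxwell field,
\begin{equation}\label{act}
 S=\int d^4x\sqrt g\,\{f(\phi)R+h(\phi)g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}-F^{\mu\nu}F_{\mu\nu}\},
 \qquad l(\phi):=fh+\tfrac32 f_\phi^2>0 .
\end{equation}
The main example is $f=1-\xi\phi^2$, $h=1$. Its wormholes were found in \cite{br73} for $\xi=1/6$, in \cite{bv} for all $\xi>0$ and zero charge, and by Bronnikov and Grinyok \cite{bg02} for all $\xi>0$ with a charge $q$. Each contains a regular transition sphere \Str\ where $f$ changes sign, and so is a conformal continuation in the sense of \cite{cc}.

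Ref.\,\cite{bg02} concluded that these wormholes are unstable with an unbounded increment. Its authors later revised this by requiring regular metric perturbations. They obtained a finite increment for $q=0$ \cite{bg04}, reported a growing mode for small $q$, and suggested that large charges are stabilizing \cite{bg05}. McFadden and Turok \cite{mt} argued for stability even at $q=0$.

More recently, Bronnikov et al.\ \cite{bd} treated the Brans-Dicke wormholes with $\omega=0$, which obey the same perturbation equation. They found numerically that each side of \Str\ has a growing mode and that the two increments differ unless $q=0$. There being no common mode, they concluded that the charged wormholes are stable. Bronnikov and Ibadov \cite{bi} applied this criterion to another kind of transition surface. They noted that each side evolves from its own data, continuity being an extra condition, and left open whether general initial data can be evolved across the surface.

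The aim of this paper is to settle the matter for conformal continuations in all theories (\ref{act}), by solving the initial-value problem. The solutions are described in Sec.\,2. In Sec.\,3 we prove three statements about spherically symmetric perturbations.
\begin{itemize}
\item[(A)] For every charge, each side of \Str\ has exactly one growing mode. Generic localized data excite it, whatever junction condition is chosen, provided the perturbation is bounded near \Str.
\item[(B)] For every $q\ne0$, the only localized linear perturbation that stays continuous across \Str\ is zero. So the class of perturbations for which stability was inferred in \cite{bd} contains no nontrivial localized one.
\item[(C)] For every charge there are smooth data, arbitrarily close to the static ones, for which the full nonlinear equations have no $C^3$ solution near \Str\ beyond an arbitrarily short time.
\end{itemize}

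Our main tool is a pair of variables in which the field equations are regular at $f=0$ and do not depend on the STT. The modes are counted by the nodes of a static perturbation, as was done for ghost wormholes in \cite{ggs}. For (B) we use the monodromy at spatial infinity, familiar from black hole scattering \cite{mono}.

\section{Charged wormhole solutions}

\subsection{Field equations across the transition sphere}

Let $f$ and $h$ be smooth, and let $f$ have a single zero $\phi_0$ in the range of interest, with $f_\phi(\phi_0)\neq0$. Replacing $\phi$ by $-\phi$ if necessary, we take $f_\phi(\phi_0)<0$. On each side of $\phi_0$ the substitution \cite{wag}
\begin{equation}
 \bar g_{\mu\nu}=|f|\,g_{\mu\nu},\qquad d\psi/d\phi=\sqrt l/f
\end{equation}
leads to the Einstein frame, with a minimally coupled field $\psi$. Where $f<0$, the Maxwell energy-momentum tensor enters with the opposite sign.

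Write the physical (Jordan-frame) metric as $ds^2=r^2(d\sigma^2-d\Omega^2)$, where $d\sigma^2$ is two-dimensional and $d\Omega^2$ is the metric of the unit sphere. Define
\begin{equation}\label{vars}
 \rho=fr^2,\qquad Z=\ln r^2+\zeta(\phi),\qquad \zeta=\sqrt{2/3}\,\psi+\ln|f| .
\end{equation}
Near $\phi_0$ we have $\zeta_\phi=\frac23h/(\sqrt{2l/3}-f_\phi)$. Hence the additive constants in $\psi$ can be chosen so that $\zeta$ is smooth across $\phi_0$. Moreover,
\[
 \partial(\rho,Z)/\partial(\phi,\ln r^2)=-r^2\sqrt{2l/3}\ne0 ,
\]
so $(\rho,Z)$ are as regular as $(\phi,r)$, also on \Str, where $\rho=0$.

Wherever $\nabla\rho$ is spacelike, we can put $d\sigma^2=\e^{2\alpha}(c^2dt^2-d\rho^2)$. Dots and primes will denote $\partial_t$ and $\partial_\rho$. The Einstein-frame metric is then $\e^{2\nu}dt^2-\e^{2\lambda}d\bar r^2-\bar r^2d\Omega^2$ with $\bar r^2=|\rho|$, $\e^{2\nu}=|\rho|c^2\e^{2\alpha}$ and $\e^{2\lambda}=4\rho^2\e^{2\alpha}$. For either sign of $\rho$, the standard equations in curvature coordinates read
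\begin{align*}
 &2\rho(\nu-\lambda)'=\e^{2\lambda}(1-q^2/\rho)-1, &&(\lambda+\nu)'=\rho(\psi'^2+\dot\psi^2/c^2),\\
 &\dot\lambda=\rho\psi'\dot\psi, &&\rho\,\partial_t(\dot\psi/c)=(c\rho\psi')',
\end{align*}
where $q^2=q_e^2+q_m^2$ combines the electric and magnetic charges. Insert $\psi=\sqrt{3/2}\,(Z-\ln|\rho|)$ and put $A=2\alpha+3Z$. The singular terms cancel, and we obtain
\begin{align}
 &c'/c=B:=2\e^{A-3Z}(\rho-q^2),\label{e1}\\
 &A'=\tfrac32\rho\,(Z'^2+\dot Z^2/c^2)-B,\label{e2}\\
 &\dot A=3\rho Z'\dot Z,\label{e3}\\
 &\frac{\rho}{c}\,\partial_t(\dot Z/c)=(\rho Z')'+B(\rho Z'-1).\label{e4}
\end{align}
For a $C^3$ Jordan-frame solution these equations hold at $\rho=0$ too, by continuity.

\subsection{Static solutions}

The solutions of \cite{bg02} are those members of Penney's family \cite{pen} that continue through \Str. We take the Einstein-frame mass as the unit of length and put $y_1=\sqrt{1-q^2}\in(0,1]$. In terms of the isotropic coordinate $y\in(0,\infty)$ they are
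\begin{align}
 &\rho=\frac{(1-y^2)(y+y_1)^2}{y^2},\qquad Z=2\ln\frac{(1+y)(y+y_1)}{y}+{\rm const},\nonumber\\
 &d\sigma^2=\frac{y_1^2y^2}{(y+y_1)^4}(dt^2-dx^2),\qquad dx=-\frac{(y+y_1)^2}{y_1y^2}\,dy .\label{stat}
\end{align}
The sphere \Str\ lies at $y=1$, where we set $x=0$. The tortoise coordinate $x$ runs over $\mathbb R$ and has the sign of $f$. Differentiation gives
\begin{equation}\label{w}
 1-\rho Z'=w:=\frac{y(y+y_1)}{y^3+y_1},\qquad c=\frac{d\rho}{dx}=\frac{2y_1}{w}>0,\qquad B=-\frac{w'}{w}.
\end{equation}
Thus $\rho$ is a good coordinate everywhere, including the throat.

The choice of STT only affects the way $\phi$ and $r$ are recovered from (\ref{vars}). For $\xi=1/6$, for instance,
\[
 \phi=\sqrt6\,\frac{y+y_0}{1+yy_0},\qquad r=\frac{(1+yy_0)(y+y_1)}{y\sqrt{1-y_0^2}} .
\]
This is a wormhole if $0<y_0<1$, and the exterior of the black hole of \cite{bbm} if $y_0=0$. Everything below applies to any solution of the form (\ref{stat}) with $0<y<\infty$. This includes all the wormholes of \cite{bg02,bd} and these black holes.

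\section{Stability analysis}

\subsection{Perturbation equations}

Let $\Phi$ be the linear perturbation of $Z$ at fixed $\rho$. In an arbitrary gauge $\Phi=\delta Z-Z'\delta\rho$, a gauge-invariant combination of $\delta\phi$ and $\delta r$ with smooth coefficients. Hence $\Phi$ is bounded, or continuous, whenever $\delta\phi$ and $\delta r$ are so in some gauge. By (\ref{vars}), its value at $x=0$ is the relative change in the area of \Str.

Eqs.\,(\ref{e3}) and (\ref{w}) give $2\delta\alpha=-3w\Phi+a_0(\rho)$, and then (\ref{e2}) gives $a_0={\rm const}/c$ on each side. We call a perturbation \emph{localized} if it leaves the charges unchanged and $\Phi$, $\dot\Phi$, $\delta\alpha$ vanish at large $|x|$ at $t=0$. In that case $a_0=0$ and $\delta B=-3Bw\Phi$, so (\ref{e4}) becomes
\begin{equation}\label{wave}
 \rho\,\ddot\Phi=(\rho\Phi_x)_x-6y_1w_x\Phi .
\end{equation}
This is equivalent to the master equation of \cite{bd}. For $Y=\sqrt{|\rho|}\,\Phi$ it takes the form $\ddot Y=Y_{xx}-VY$, with $V\approx-1/(4x^2)$ near \Str\ and $V=O(|x|^{-3})$ at infinity.

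In terms of $y$, and with $b=y_1$, Eq.\,(\ref{wave}) is $\mu\ddot\Phi=L\Phi$, where
\begin{equation}\label{L}
 L\Phi=\bigl((1-y^2)\Phi_y\bigr)_y+6w_y\Phi,\qquad w=\frac{y(y+b)}{y^3+b},\qquad
 \mu=\frac{(1-y^2)(y+b)^4}{b^2y^4}.
\end{equation}
The equation is invariant under $(y,b)\mapsto(1/y,1/b)$. We can therefore describe both sides by (\ref{L}) on $0<y<1$, with
\[
 b=b_+=y_1\quad(f>0),\qquad b=b_-=1/y_1\quad(f<0).
\]

For $\Phi\propto\e^{st}$ we have $L\Phi=s^2\mu\Phi$. The point $y=1$ is regular singular, with both exponents zero. Let $\varphi(s,y)$ be the analytic solution with $\varphi(s,1)=1$. Let $\vartheta(s,y)$ be the solution equal to $-\frac12\varphi\ln(1-y)$ plus an analytic function vanishing at $y=1$. Both are entire in $s^2$, and $(1-y^2)(\varphi\vartheta_y-\varphi_y\vartheta)=1$.

Excluding the logarithm at $y=1$ makes $H=-L/\mu$ a self-adjoint operator in $L^2(\mu\,dy)$, the Friedrichs extension. Its essential spectrum is $[0,\infty)$. We use \cite{wei} for this and for the other facts of Sturm-Liouville theory. For ${\rm Re}\,s>0$, write the solution that decays at spatial infinity as
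\begin{equation}\label{M}
 \chi=\vartheta+M(s)\,\varphi .
\end{equation}
The resolvent $(H+s^2)^{-1}$ has the kernel $\chi(y_<)\varphi(y_>)$. By the Schwarz inequality, functions in the domain of $H$ are therefore continuous up to $y=1$ and are bounded, on finite ranges of $x$, by a constant times $\|\Phi\|+\|H\Phi\|$. In particular,
\begin{equation}\label{trace}
 \bigl[(H+s^2)^{-1}\Psi\bigr]_{y=1}=\int_0^1(\vartheta+M\varphi)\,\Psi\,\mu\,dy .
\end{equation}

\subsection{Growing modes}

Put $\Delta=y^3+b$. Direct differentiation gives
\begin{align*}
 &\Delta^2L(1)=6(b^2+2by-2by^3-y^4), &&\Delta^2L(y/\Delta)=4by-2y^4,\\
 &\Delta^2L(y^2/\Delta)=2b-4y^3, &&\Delta^2L(y^3/\Delta)=6(by-by^3-y^4).
\end{align*}
It follows that
\begin{equation}
 u_0=\frac{y+by^2}{\Delta}-\frac13=\frac{-y^3+3by^2+3y-b}{3\Delta}
\end{equation}
solves $Lu_0=0$, and it is regular at $y=1$. On $[0,1]$ its numerator increases from $-b$ to $2+2b$, so $u_0$ has exactly one zero. By the oscillation theorem, the number of such zeros equals the number of negative eigenvalues of $H$. Thus for every $b>0$ there is exactly one, $-\Omega^2(b)$, and its eigenfunction $\varphi(\Omega,y)$ is positive. We write $\Omega_\pm=\Omega(b_\pm)$.

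For an upper bound, take $u=yn/\Delta$ with $n=1+by-\frac13(1-b^2)y^2\ge\frac23$. The identities above give $\Delta^2Lu=2b(1-y^2)(y+b)(1+by)$. Since $\Omega^2\int\mu u\varphi\,dy=\int\varphi Lu\,dy$, we have
\[
 \Omega^2\le\sup\frac{Lu}{\mu u}=\sup_{0<y<1}\frac{2b^3y^3(1+by)}{(y+b)^3(y^3+b)\,n}.
\]
For $b\le1$ we use $(y+b)(y^3+b)n\ge byn+by^3n\ge by(1+by)$ and $y/(y+b)\le1/(1+b)$. For $b\ge1$ we use $3n\ge by(1+by)$. The results are
\begin{equation}\label{up}
 \Omega_+^2\le\frac{2y_1^2}{(1+y_1)^2},\qquad \Omega_-^2\le6y_1^2 .
\end{equation}

For a lower bound, note that $w-y=y^2(1-y^2)/\Delta$ and $\mu\le(1+b)^4b^{-2}(1-y^2)y^{-4}$. After an integration by parts, the variational principle gives
\[
 \frac{(1+b)^4}{b^2}\,\Omega^2\ge
 \frac{\int_0^1[6\Phi^2-(1-y^2)\Phi_y^2-12(w-y)\Phi\Phi_y]\,dy}{\int_0^1(1-y^2)y^{-4}\Phi^2\,dy}.
\]
Let $b\ge1$, so that $w-y\le\frac43y^2(1-y)$. For $\Phi=3y^2-2y^3$ the numerator is at least $\frac{78}{35}-\frac67-\frac{20}{21}=\frac{44}{105}$ and the denominator is $\frac{53}{15}$. The ratio exceeds $1/9$, and so
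\begin{equation}\label{bounds}
 \frac{y_1}{3(1+y_1)^2}<\Omega_-\le\sqrt6\,y_1\qquad\mbox{for every charge.}
\end{equation}

A growing mode continuous across \Str\ exists only if $\Omega_+=\Omega_-$, because $\varphi(\Omega,1)\ne0$. To examine this, take $\Phi=y^3$ and use $w-y\le y^2(1-y^2)/b$. The numerator is at least $\frac{12}{35}-\frac9{10b}$ and the denominator is $\frac2{15}$, whence
\[
 \Omega_-^2\ge\frac{y_1^2}{(1+y_1)^4}\Bigl(\frac{18}7-\frac{27}4y_1\Bigr).
\]
Comparison with (\ref{up}) shows that $\Omega_->\Omega_+$ for $y_1\le1/20$.

After multiplying $\Phi$ by $(y+b)^2/b$, the quadratic forms of $H$ depend analytically on $b>0$ and have a fixed domain in a fixed Hilbert space. A simple isolated eigenvalue of such a family is analytic \cite[Ch.\,VII]{kato}. Hence $\Omega(b)-\Omega(1/b)$ is analytic on $(0,\infty)$ and does not vanish on $(0,1/20]$, so it has finitely many zeros in $(0,1]$.

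Consequently, a continuous growing mode exists for at most finitely many values of $|q|$, and for no sufficiently small $q\ne0$. This agrees with the numerical results of \cite{bd} and excludes the regular mode reported in \cite{bg05}. We have not proved that $q=0$ is the only such value, but nothing below depends on it.

\subsection{Growth of localized perturbations}

Call a localized perturbation \emph{bounded} if it is a $C^2$ solution of (\ref{wave}) for $t\ge0$, $x\ne0$, with $\Phi$ and $\dot\Phi$ bounded on finite time intervals. No junction condition is assumed. Its data $\Phi_0=\Phi|_{t=0}$ and $\Phi_1=\dot\Phi|_{t=0}$ nevertheless determine it on each side:
\begin{equation}\label{sol}
 \Phi(t)=\cos(t\sqrt H)\,\Phi_0+H^{-1/2}\sin(t\sqrt H)\,\Phi_1 .
\end{equation}

To see this, smooth it in time: $\Phi_\eta(t)=\int\eta(\tau)\Phi(t+\tau)\,d\tau$ with $\eta\in C_0^\infty(0,\infty)$. By finite propagation speed, $\Phi_\eta$ vanishes at large $|x|$ for each $t$. It is therefore a smooth function of $t$ with values in $L^2(\mu\,dy)$, and $L\Phi_\eta/\mu=\ddot\Phi_\eta$ is square integrable. Being bounded, $\Phi_\eta$ has no logarithm at $y=1$, so it lies in the domain of $H$. By the spectral theorem it satisfies (\ref{sol}) with its own data. Letting $\eta$ tend to a delta function at $\tau=0$ gives (\ref{sol}) for $\Phi$.

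Conversely, let the data be smooth, with compact support away from \Str. They lie in the domain of every power of $H$, so (\ref{sol}) defines a bounded localized perturbation. On the nonnegative spectrum the two operators in (\ref{sol}) have norms at most $1$ and $t$, and they commute with $H$. Hence, uniformly on finite ranges of $x$ up to \Str,
\begin{equation}\label{grow}
 \Phi=a\,\e^{\Omega t}\varphi(\Omega,y)+O(1+t),\qquad
 a=\frac{\int\varphi\,(\Omega\Phi_0+\Phi_1)\,\mu\,dy}{2\Omega\int\varphi^2\mu\,dy}.
\end{equation}
The amplitude $a$ vanishes only on a hyperplane of data. Since $\varphi>0$, it is positive for all nonzero data with $\Phi_0,\Phi_1\ge0$. We have proved statement (A):

\medskip\noindent
\emph{For every charge, smooth data with compact support away from \Str\ define a unique bounded perturbation. On each side it grows as $\e^{\Omega_\pm t}$ unless the integral in (\ref{grow}) vanishes there. The increments obey (\ref{up}) and (\ref{bounds}).}
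\medskip

If, for example, only the side $f>0$ is disturbed, the other side stays static. The areas of \Str\ measured from the two sides then differ by the relative amount $a\,\e^{\Omega_+t}+O(1+t)$.

\subsection{Loss of continuity at the transition sphere}

One might hope to avoid this jump by adjusting the data on the two sides to each other. Suppose, then, that a bounded localized perturbation is continuous at $x=0$ for all $t\ge0$. Its data may now be nonzero near \Str. We impose no condition on $\Phi_x$ at $x=0$, so even a thin shell is allowed.

Each $\Phi_\eta$ is also continuous at $x=0$, and it suffices to show that it vanishes. So we replace $\Phi$ by $\Phi_\eta$. Then $\|\Phi\|+\|H\Phi\|=O(\e^{\Omega t})$, and for large $s$ the Laplace transform of $\Phi$ is $(H+s^2)^{-1}(s\Phi_0+\Phi_1)$. By (\ref{trace}), continuity means
\begin{equation}\label{match}
 P_+(s)+Q_+(s)M_+(s)=P_-(s)+Q_-(s)M_-(s),
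\end{equation}
where on each side
\[
 P=\int\vartheta\,(s\Phi_0+\Phi_1)\,\mu\,dy,\qquad Q=\int\varphi\,(s\Phi_0+\Phi_1)\,\mu\,dy .
\]
Since the data are localized, $P_\pm$ and $Q_\pm$ are entire functions of $s$. We will show that $M_+$ and $M_-$ branch at $s=0$ in incompatible ways.

In the variable $z=y/b$ the equation $L\Phi=s^2\mu\Phi$ is
\begin{equation}\label{z}
 \bigl((1-b^2z^2)\Phi_z\bigr)_z+6b^2\bigl(1+2z+O(z^3)\bigr)\Phi=s^2\hat\mu\,\Phi,\qquad
 \hat\mu=\frac{(1-b^2z^2)(1+z)^4}{z^4}.
\end{equation}
Its coefficients are rational, and we treat $z$ as complex. At $s=0$ the point $z=0$ is ordinary, and there are solutions
\[
 u_1=1-3b^2z^2-2b^2z^3+O(z^4),\qquad u_2=z-\tfrac23b^2z^3+O(z^4).
\]
For general $s$ put $\Phi=k_1u_1+k_2u_2$ and $\Phi_z=k_1u_{1,z}+k_2u_{2,z}$. Then
\begin{equation}\label{k}
 dk_1/dz=-s^2\hat\mu\,u_2\Phi,\qquad dk_2/dz=s^2\hat\mu\,u_1\Phi .
\end{equation}

We label a solution by its vector $k=(k_1,k_2)$ at a fixed small $z_0>0$. Continuation around the circle $|z|=z_0$ multiplies $k$ by a matrix $T(s)$, entire in $s^2$. The system (\ref{k}) is traceless, so $\det T=1$. One iteration of (\ref{k}) gives
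\[
 T=1+2\pi i\,s^2N+O(s^4),\qquad
 N=\begin{pmatrix}-I_{12}&-I_{22}\\ I_{11}&I_{12}\end{pmatrix},\qquad
 I_{ij}=\mathop{\rm Res}_{z=0}\,\hat\mu\,u_iu_j .
\]
From $z^4\hat\mu=1+4z+(6-b^2)z^2+4(1-b^2)z^3+\dots$ we find
\[
 I_{11}=4-32b^2,\qquad I_{12}=6-\tfrac{14}3b^2,\qquad I_{22}=4 .
\]
Since $2-\tr T=\det(T-1)$, it follows that
\begin{equation}\label{J}
 \tr T=2-4\pi^2J(b)\,s^4+O(s^6),\qquad J(b)=I_{12}^2-I_{11}I_{22}=20+72b^2+\tfrac{196}9b^4 .
\end{equation}
The function $J$ is strictly increasing for $b>0$.

For $s\ne0$ the point $z=0$ is an irregular singularity of rank one, with solutions behaving as $\e^{\pm s/z}$ times powers of $z$. The solution that decays on the rays $|\arg z-\arg s|<\pi/2$ is unique up to a factor and can be chosen holomorphic in $s$ \cite[Ch.\,6, 7]{olv}. Its vector $k$ defines a point $\Lambda(s)\in\mathbb{CP}^1$, holomorphic on the Riemann surface of $\ln s$. When $s$ goes once around the origin, the equation returns to itself while the rays turn by $2\pi$. Therefore
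\begin{equation}\label{turn}
 \Lambda(s\e^{2\pi i})=T(s)^{-1}\Lambda(s).
\end{equation}
By (\ref{M}), $M$ and $\Lambda$ are related by an invertible M\"obius transformation with entire coefficients. So $M_\pm$, and the relation (\ref{match}), extend meromorphically to this Riemann surface.

Because $V=O(|x|^{-3})$, the solution with $Y\sim\e^{-s|x|}$ tends, as $s\to+0$, to the static solution with $Y\to1$ \cite{dt}. The latter is a multiple of $u_2$, so the vector $k$ representing $\Lambda$ can be taken to tend to $(0,1)$. Then
\[
 \det(k,T^2k)=4\pi i\,s^2\bigl(I_{22}+o(1)\bigr)\ne0 .
\]
Thus for small $s>0$ the three points $\Lambda$, $T\Lambda$, $T^2\Lambda$ are distinct.

If exactly one of $Q_\pm$ vanished identically, (\ref{match}) would make one of $M_\pm$ single-valued. This contradicts (\ref{turn}), since $T\Lambda\ne\Lambda$.

If neither vanishes identically, (\ref{match}) has the form $\Lambda_+=K(s)\Lambda_-$. Here $K$ is a M\"obius transformation, single-valued in $s$ and invertible for small $s\ne0$. Going repeatedly around $s=0$, we get $T_+^j\Lambda_+=KT_-^j\Lambda_-$ for all integers $j$. So the M\"obius transformations $T_+K$ and $KT_-$ agree at all the points $T_-^j\Lambda_-$. For small $s>0$ at least three of these are distinct, and the two transformations coincide. Hence $\tr T_+=\pm\tr T_-$, and the sign is plus because both traces are close to 2. By (\ref{J}) we obtain $J(y_1)=J(1/y_1)$, that is, $q=0$.

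For $q\ne0$ the only possibility left is $Q_+\equiv Q_-\equiv0$. As $\varphi$ is even in $s$, the integrals $\int\varphi\Phi_0\mu\,dy$ and $\int\varphi\Phi_1\mu\,dy$ then vanish separately for all $s$. They are the transforms of the data in the eigenfunction expansion of $H$, so $\Phi_0=\Phi_1=0$ by the Parseval identity. We have proved statement (B):

\medskip\noindent
\emph{If $q\ne0$, a bounded localized perturbation that is continuous across \Str\ for all $t\ge0$ vanishes identically.}
\medskip

Any other bounded localized perturbation thus acquires, at some finite time, a discontinuity in $\delta\phi$ or $\delta r$ that no choice of gauge removes. The condition $q\ne0$ is necessary. At $q=0$ the two sides are identical, and data as in (A) that are even in $x$ give continuous solutions.

\subsection{Nonlinear evolution}

It remains to see that the loss of regularity is not produced by linearization. We return to the exact equations (\ref{e1})--(\ref{e4}) and mark the static solution by the subscript ``s''. The symbols $x$ and $w$ keep their meaning as static functions of $\rho$.

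Fix $d>0$ and a smooth function $\beta(x)$ whose support is $[d,2d]$. Take time-symmetric data with $Z=Z_{\rm s}+\varepsilon\beta$. The only nontrivial constraint is (\ref{e2}), which is linear in $E=\e^{-2\alpha}$:
\[
 E'=(3Z'-\tfrac32\rho Z'^2)E+2(\rho-q^2).
\]
We solve it with $E=E_{\rm s}$ for $x\le d$. For $x\ge2d$ we then have $E/E_{\rm s}=1+\kappa/c_{\rm s}$ with a constant $\kappa=O(\varepsilon)$, and $c_{\rm s}\approx2x$ at infinity. For small $\varepsilon$ these data are smooth and flat at $x\to+\infty$, with a mass changed by $O(\varepsilon)$. They tend to the static data with all derivatives as $\varepsilon\to0$.

Consider any globally hyperbolic, spherically symmetric development of these data with $g_{\mu\nu},\phi\in C^3$. Let $D$ be the causal past, down to the initial slice, of a point on the world line of \Str. Assume for the moment that $l>0$ and that $\nabla\rho$ is spacelike on $D$. We will show that the solution is static in $D$.

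Take $t$ constant along the integral curves of $\nabla\rho$. By time symmetry the initial slice is one of them, $t=0$. Then $D$ is a compact triangle $0\le t\le t_1(\rho)$, with $|t_1'|=1/c$ and apex at $\rho=0$. On it $Z,A\in C^2$ and $c\in C^1$. Below, all constants may depend on the solution.

By (\ref{e3}), $A=A_{\rm s}$ at $\rho=0$. Hence $p=(A-A_{\rm s})/\rho$ is of class $C^1$. Put $X=Z-Z_{\rm s}$ and subtract from (\ref{e4}) its static version:
\[
 \frac1c\,\partial_t\frac{\dot X}c=X''+\frac{X'}\rho+BX'+\frac{3WX}\rho-Wp,\qquad
 W=wB_{\rm s}\,\frac{\e^{v}-1}{v},\qquad v=A-A_{\rm s}-3X .
\]
Here $W\in C^2$. The substitution $X=\e^{-3\rho W}U$ removes the term $3WX/\rho$. Together with (\ref{e3}) and (\ref{e2}), this gives
\begin{align}
 &\frac1c\,\partial_t\frac{\dot U}c-U''-\frac{U'}\rho=O(|U|+|\dot U|+|U'|+|p|),\label{n1}\\
 &\dot p=O(|U|+|\dot U|),\label{n2}\\
 &p'+p/\rho=O(|U/\rho|+|\dot U|+|U'|+|p|).\label{n3}
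\end{align}

First consider the half $\rho\le0$, where the data are static. By (\ref{n1}) and (\ref{n2}), the density $e_1=|\rho|(\dot U^2/c+cU'^2+U^2+p^2)$ obeys
\[
 \dot e_1\le(2|\rho|c\,\dot UU')'+Ce_1 .
\]
Integrate over a section $t={\rm const}$ of this half. The boundary term at $\rho=0$ vanishes. The one on the null side is $-c\,(e_1+2|\rho|\dot UU')\le0$. Since $e_1=0$ at $t=0$, Gronwall's inequality gives $U=p=0$ for $\rho\le0$. By continuity, $U$, $\dot U$, $U'$ and $p$ vanish on \Str.

In the half $\rho\ge0$ we use $\rho$ as the evolution variable. Put $G=U/\rho$ and $e_2=\dot U^2/c+cU'^2+cG^2+p^2$. By the previous step, $e_2\to0$ uniformly as $\rho\to+0$. From (\ref{n1}), (\ref{n3}) and $G'=(U'-G)/\rho$ we get
\[
 e_2'\le\partial_t(2\dot UU'/c)-\frac2\rho\bigl[c\,(U'^2-U'G+G^2)+p^2\bigr]+Ce_2 .
\]
The bracket is nonnegative and can be dropped. Integrate over $0\le t\le t_1(\rho)$. The boundary term on the null side is $-(e_2-2\dot UU')/c\le0$. The one at $t=0$ vanishes, because $\dot Z=\dot A=0$ there and hence $\dot U=0$. Gronwall's inequality now gives $e_2=0$.

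So $Z=Z_{\rm s}$ and $A=A_{\rm s}$ in all of $D$, including its base. By (\ref{e1}), also $c=c_{\rm s}$ after a reparametrization of $t$. Thus $D$ is a static triangle $D_\tau=\{t\ge0,\ t+|x|\le\tau\}$. Its base must carry static data, so $\tau\le d$.

We can now remove the temporary assumption. It holds on small triangles by continuity. If a closed static triangle $D_\tau$ belongs to the development, the assumption also holds on a slightly larger triangle, which is therefore static. So the supremum $\tau_*\le d$ of such $\tau$ is not attained. If the world line of \Str\ had a limit point in the development as $t\to\tau_*$, the past of that point would be $D_{\tau_*}$, static by continuity. This is a contradiction, and we have proved statement (C):

\medskip\noindent
\emph{For every charge and every $d>0$ there are smooth solutions of the constraints, arbitrarily close to the static data and equal to them for $x\le d$, with the following property. In any globally hyperbolic, spherically symmetric $C^3$ development, the world line of \Str\ is future incomplete and lasts at most the static time $d$.}

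\section{Concluding remarks}

The charged wormholes are unstable for all charges, whichever view is taken of the transition sphere. If a jump on \Str\ is allowed, generic localized perturbations grow exponentially. By (\ref{bounds}), the increment $\Omega_-$ is of order $\sqrt{1-q^2}$ in mass units. A large charge therefore slows the growth, as observed numerically in \cite{bg05}, but never stops it. If a jump is forbidden and $q\ne0$, no nonzero localized perturbation can be evolved for all times. Smooth oscillating modes do exist, but they consist of waves that arrive from both ends forever, with amplitudes tuned to each other.

The same conclusions hold for the black holes of \cite{bbm}. Since our data are localized, no boundary condition at the horizon, such as the one discussed in \cite{mt}, is involved.

Statement (C) gives an exact nonlinear meaning to the instantaneous decay anticipated in \cite{bg02}, although the mechanism is different: the increments are finite, and the smooth initial-value problem is overdetermined. It is a counterpart, for a timelike surface $f=0$, of the singularities caused by anisotropy when a cosmological model crosses $f=0$ \cite{star,abr}. We have not determined what kind of singularity forms, and we have not considered nonspherical evolution.

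Finally, these wormholes show that the absence of a common eigenvalue on the two sides of a transition surface does not by itself imply stability. The trapped-ghost models of \cite{bi} are not covered by our proofs. Their master equation has the same local form at the transition surfaces, so it would be natural to examine them in the same way.

\end{document}
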